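\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf{1}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}{\smallskip\noindent\emph{Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}
\begin{document}

\title{Proof of the walking law for the weakly first order phase transition of the two-dimensional $q$-state Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-dimensional (2D) $q$-state ferromagnetic Potts model on the square lattice is studied at its transition point, on cylinders whose circumference $N$ is smaller than the correlation length $\xi$. With $\gamma=(2/\pi)\,\mathrm{arccosh}(\sqrt q/2)$ and $g=\gamma\cot(\gamma\ln N)$, the finite-size magnetic exponent is proved to be $1/8+g/16$, and the effective central charge to be $1+\frac32\gamma^2+\frac38(g^3+3\gamma^2g)$, up to higher-order errors which are uniform in real $q>4$ and in $1\ll N\ll\xi$. This establishes on the lattice the ``walking'' predicted by the renormalization group. In particular, as $q\to4^+$, the first order transition can be told apart from the continuous one at $q=4$, and $\ln\xi$ can be determined, with sizes smaller than any power of $\xi$. The constants in the errors are not evaluated, so no numerical error bar is claimed for $q=5$.
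\end{abstract}

\maketitle

\section{Introduction}

A first order phase transition is called weak when its correlation length $\xi$ is finite but very large. On smaller scales such a system looks critical, which makes the order of the transition hard to decide. The standard example is the 2D $q$-state Potts model with $q$ slightly above 4. For $q=5$, where $\xi\approx2500$ \cite{Buf93}, Tseng, Tseng and Jiang \cite{Tse21} used a neural network (NN) to obtain a two-peak histogram at linear size 2048. Their approach is to reach sizes comparable with $\xi$.

The infinite system is well understood. Baxter's prediction of a first order transition for $q>4$ \cite{Bax73} was proved in Ref.~\cite{Dum21}. It is also proved there that, with $\sqrt q=2\cosh\lambda$, the correlation length in the diagonal direction is given by
\begin{equation}
\xi^{-1}=\sum_{k\ge0}\frac{4}{(2k+1)\sinh[\pi^2(2k+1)/2\lambda]}.
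\label{xi}
\end{equation}
The jumps of the magnetization and of the energy have recently been derived rigorously as well \cite{Dal26}.

The weakness of the transition, however, concerns the sizes $1\ll N\ll\xi$. The renormalization group predicts that they are governed by a slowly running coupling \cite{Car80}. Gorbenko, Rychkov and Zan \cite{Gor18} attributed this ``walking'' to two complex conformal field theories (CFTs) and predicted a tangent law for the drift of the exponents. Ma and He \cite{Ma19} predicted the corresponding drift of the central charge. This picture is supported by many numerical studies \cite{Ma19,Iin19,Dem21,Jac24,Wan26}, but to our knowledge it has not been proved. The closest Bethe ansatz calculations treat $N\to\infty$ at fixed anisotropy \cite{Veg85,Koz18,Dum21} or, non-rigorously, the scaling limit at fixed $N/\xi$ \cite{Rut20}.

In this study we prove the walking law for the magnetic exponent and for the central charge, throughout the range $1\ll N\ll\xi$. No conformal invariance, scaling hypothesis or property of the Bethe roots is assumed. As a result, for $q\to4^+$, sizes $\exp[(\ln\xi)^{1/2+\eta}]$ with any small $\eta>0$ are enough to determine $\ln\xi$.

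Several tools are borrowed. These are the continuation from infinite anisotropy \cite{Yan66,Dum21}, the quantum Wronskian \cite{Baz97}, and the counting function \cite{Veg85}. Our sum rule is a real-variable relative of the one in Refs.~\cite{Klu91}. The main new step is to extract from the Wronskian bounds which are uniform in $N$ and $q$.

\section{The employed transfer matrix}

Let $\lambda>0$, $\ell=\pi/\lambda$, $[x]=\sin\lambda x$ and $N=2M$. We denote by $V_\phi(x)$ the row-to-row transfer matrix of the six-vertex model on $N$ columns, restricted to the states with $M$ up arrows. Its three weights are $[x+i/2]$, $[i/2-x]$ and $[i]$, each divided by $[i/2]$. The arrow on one horizontal edge carries an extra factor $e^{\pm i\phi}$. For $V_\phi=V_\phi(0)$ the weights are $1$, $1$ and $2\cosh(\lambda/2)$.

For $\ell$-periodic functions, $|x|$ means the distance to $\ell\mathbb Z$. Integrals without limits, the pairing $\langle\cdot,\cdot\rangle$ and convolutions are taken over $[-\ell/2,\ell/2]$. We need four positive even kernels,
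\[
a(x)=\sum_{m\in\mathbb Z}\frac{1/2\pi}{(x+m\ell)^2+1/4},\qquad
\rho(x)=\sum_{m\in\mathbb Z}\frac1{2\cosh\pi(x+m\ell)},
\]
$K=a*a$ and $R=a*\rho$. Their Fourier multipliers are $e^{-|p|/2}$, $1/(2\cosh\frac p2)$, $e^{-|p|}$ and $1/(1+e^{|p|})$. Hence $(1+K)*\rho=a$, and the convolution operators $1+K$ and $1-R$ are inverse to each other. The $k$-th derivatives of $a,K,R$ are $O((1+|x|)^{-2-k})$, uniformly in $\ell\geq1$. With $U(x)=\lambda^2/[x]^2=\sum_m(x+m\ell)^{-2}$, one has for $|x|\ge1$
\begin{equation}
a=\frac U{2\pi}+O(|x|^{-4}),\quad R=\frac U{4\pi}+O(|x|^{-4}),\quad R'=\frac{U'}{4\pi}+O(|x|^{-5}).
\label{tails}
\end{equation}

Put $\theta_a(x)=\int_0^xa$ and $\theta_K(x)=\int_0^xK$. For real $x$, the phases of $[x+i/2]$ and $[x+i]$ are $\pi/2-\pi\theta_a(x)$ and $\pi/2-\pi\theta_K(x)$. The counting function and the Bethe equations are
\begin{equation}
z(x)=N\theta_a(x)-\sum_{k=1}^M\theta_K(x-x_k)+\frac M2-\frac\phi\pi,\qquad z(x_j)=j-\frac12.
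\label{BE}
\end{equation}
A solution is called ordered if $x_1<\dots<x_M<x_1+\ell$, and we then set $x_{j+M}=x_j+\ell$. The Jacobian of Eq.~(\ref{BE}) is $z'(x_j)\delta_{jk}+K(x_j-x_k)$. Since $K$ has a positive multiplier, the Jacobian is invertible whenever all $z'(x_j)>0$.

We use the following standard facts \cite{Bax82,Kor82}. The matrices $V_\phi(x)$ with different $x$ commute, and arrow reversal conjugates $V_\phi(x)$ to $V_{-\phi}(x)$. For an ordered solution put $Q(x)=\prod_{j=1}^M[x-x_j]$. Then
\begin{equation}
\tau(x)Q(x)=e^{i\phi}[x+i/2]^NQ(x-i)+e^{-i\phi}[x-i/2]^NQ(x+i)
\label{TQ}
\end{equation}
defines a trigonometric polynomial $\tau$. If the Jacobian is invertible, the Bethe vector is nonzero by the Gaudin--Korepin formula, and it is an eigenvector of $V_\phi(x)$ with eigenvalue $\tau(x)/\sinh^N(\lambda/2)$. For real $x$ and $\phi$, Eq.~(\ref{TQ}) reads
\begin{equation}
\tau(x)Q(x)=2(-1)^M\,|[x+i/2]|^N\,|Q(x+i)|\cos\pi z(x).
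\label{TQr}
\end{equation}

\section{The microscopic model and the observables}

The Hamiltonian is $\beta H_{\rm Potts}=-\beta\sum_{\langle ij\rangle}\delta_{\sigma_i,\sigma_j}$, and $\beta=\ln(1+\sqrt q)$ is the transition point. As in Ref.~\cite{Dum21}, the square lattice is tilted by $45^\circ$. Specifically, take a cylindrical square grid with $N$ columns and an even number $h$ of rows of vertices, and colour its faces as a checkerboard. The black faces are the Potts sites and the vertices are the bonds. The sites at each end of the cylinder are merged into one spin.

By Euler's formula, the cluster representation gives a weight $\sqrt q$ to every loop bounding a cluster. This defines the model for real $q$. Let $\mathcal Z_h(n)$ be the partition function in which the loops winding around the cylinder have weight $n$ instead. The two ends are connected with probability $\mathcal Z_h(0)/\mathcal Z_h(\sqrt q)$. For integer $q$ this is the normalized correlation of the two end spins.

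Let $\Lambda(n)=\lim_h\mathcal Z_h(n)^{1/h}$. The observables are the finite-size magnetic exponent and the effective central charge,
\begin{equation}
\Delta_\sigma(N)=\frac N{2\pi}\ln\frac{\Lambda(\sqrt q)}{\Lambda(0)},\qquad
c(N)=\frac{6N}\pi\left(\ln\Lambda(\sqrt q)-Nf\right).
\end{equation}
Here $\sqrt q=2\cosh\lambda$, and $f=\lambda/2+\sum_{k\ge1}e^{-k\lambda}\tanh(k\lambda)/k$ is the bulk free energy \cite{Dum21}. In terms of
\[
F(\phi)=\frac N{2\pi}\left(\ln\Lambda(2\cos\phi)-Nf\right)
\]
one has $\Delta_\sigma=F(i\lambda)-F(\pi/2)$ and $c=12F(i\lambda)$.

Two properties of $\Lambda$ will be needed. First, orienting the loops \cite{Bax76} expresses $\mathcal Z_h(2\cos\phi)$ as a matrix element of $V_\phi^h$. For imaginary $\phi$ the boundary vectors are nonnegative and $V_\phi$ is primitive. Hence $\Lambda(2\cos\phi)$ is then the Perron--Frobenius eigenvalue of $V_\phi$.

Second, $\Lambda(n)$ is analytic for $n>0$ and continuous at $n=0$. To see this, let $\mathcal T(n)$ be the matrix which adds two rows. It acts on the attainable pairings of the $N$ upper edges, drawn on the cylinder, and its entries are polynomials in $n$ with nonnegative coefficients. Occupying all bonds of the two rows returns every pairing to the initial one. So for $n>0$ the matrix is primitive, and $\Lambda(n)^2$ is its simple leading eigenvalue. Every configuration contributing to $\mathcal T(0)^{h/2}$ has a black or a white path between the ends. A shift by one column exchanges the two cases, and changing the boundary pairings changes a weight by a factor bounded in terms of $N$ and $q$. Thus $\|\mathcal T(0)^{h/2}\|$ and $\mathcal Z_h(0)$ are comparable uniformly in $h$. It follows that $\Lambda(0)^2$ is the spectral radius of $\mathcal T(0)$, which gives the continuity.

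\section{Analytic Results}

Define
\[
\gamma=\frac{2\lambda}\pi,\quad g=\gamma\cot(\gamma\ln N),\quad B=\frac{\ln N}\pi,\quad b=\frac\ell2-B,\quad d=\min(B,b).
\]
By Eq.~(\ref{xi}), $\ln\xi=\pi/\gamma+O(1)$ as $q\to4^+$. Hence $\pi d=\min(\ln N,\ln(\xi/N))+O(1)$, and large $d$ means exactly $1\ll N\ll\xi$. Note that $\lambda\le\pi/4d$ and $g=O(1/d)$. From now on, $C$ and all implied constants are independent of $q$, $N$ and $\phi$.

\head{Theorem.} \emph{There is an absolute constant $d_0$ such that, for all real $q>4$ and even $N$ with $d\ge d_0$,}
\begin{align}
\Delta_\sigma(N)&=\frac18+\frac g{16}+O\!\left(\frac{\ln d}{d^2}\right),\label{main1}\\
c(N)&=1+\frac32\gamma^2+\frac38\left(g^3+3\gamma^2g\right)+O\!\left(\frac{\ln d}{d^4}\right).\label{main2}
\end{align}

The theorem yields a diagnostic which uses only the sizes $N$ and $2N$. The bulk term $f$ cancels in
\[
\Gamma_N=\frac{4c(N)-c(2N)}3-1-\frac38\left(16\Delta_\sigma(N)-2\right)^3,
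\]
so $\Gamma_N$ is a function of $N$ and three transfer matrix eigenvalues, with no other parameter.

\head{Corollary.} \emph{Let $t=\ln N$ be large and $2N\le e^{\pi/2\gamma}$. Then}
\begin{equation}
\Gamma_N=\tfrac32\gamma^2\left(1+O(1/t)\right)+O(t^{-4}\ln t),
\label{Gamma}
\end{equation}
\emph{whereas $\Gamma_N=O(t^{-4}\ln t)$ at $q=4$. In particular, fix $0<\eta<1/2$ and let $q\to4^+$ with $\ln N\sim(\ln\xi)^{1/2+\eta}$. Then the first term of Eq.~(\ref{Gamma}) dominates, and $\ln\xi\sim\pi\sqrt{3/(2\Gamma_N)}$.}

\medskip
The proof takes five lemmas. The first one holds for every $q>4$ and every size.

\head{Lemma 1.} \emph{Equation~(\ref{BE}) has an ordered solution, analytic in $\phi\in[-\pi/2,\pi/2]$, with the following properties.}
\begin{itemize}
\item[(i)] $\Lambda(2\cos\phi)=\tau(0)/\sinh^N(\lambda/2)$.
\item[(ii)] $|z(x)-j|<1/2$ \emph{for} $x_j<x<x_{j+1}$, \emph{and} $z'(x_j)>0$.
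\item[(iii)] \emph{Every root is within distance 1 of a point where $z'\ge1/2$.}
\item[(iv)] \emph{At $\phi=0$ put $\mu_j=1/z'(x_j)$, $X(x)=[x]^N/|Q(x+i/2)|^2$ and $Y=1+a*X$. Then}
\begin{equation}
X(x)=1-\sum_{j=1}^M\mu_jY(x_j)\,a(x-x_j).
\label{X}
\end{equation}
\emph{In particular $0\le X\le1$, $\sum_j\mu_ja(x-x_j)\le1$ and $\mu_j\le\pi/2$.}
\end{itemize}

\pf \emph{Large $\lambda$.} In the variables $\lambda x_j$, Eq.~(\ref{BE}) is analytic in $e^{-\lambda}$. At $\lambda=\infty$ it is linear and nondegenerate, with solution $M\lambda x_j=\pi(j-\frac{M+1}2)+\phi/2$. We continue this solution by the implicit function theorem. Symmetry and local uniqueness give $x_j(-\phi)=-x_{M+1-j}(\phi)$. The ordering cannot be lost, even in a limit, because different roots have different values of $z$.

As $\lambda\to\infty$ at fixed $\lambda x$, $Q$ tends to $(-1)^M2^{1-M}\cos\pi z$, so Eq.~(\ref{TQr}) gives $\tau/\sinh^N\lambda\to1$. In the same limit $V_0/(2\cosh\frac\lambda2)^N$ exchanges the two alternating states and annihilates the others, so that 1 is a simple eigenvalue. For large $\lambda$ and small $\phi$ our eigenvalue is therefore the continuation of the Perron--Frobenius eigenvalue. Its simplicity and arrow reversal show that $\tau(x)$ is even in $\phi$. By analyticity, this evenness and property (i) hold as far as the solution can be continued. At $\phi=\pm\pi/2$ we use the continuity of $\Lambda$.

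\emph{The Wronskian.} Let the labels $\pm$ refer to the twists $\pm\phi$, and put
\[
W(x)=e^{i\phi}Q_+(x-\tfrac i2)Q_-(x+\tfrac i2)-e^{-i\phi}Q_+(x+\tfrac i2)Q_-(x-\tfrac i2).
\]
Eliminating $\tau$ between the two equations (\ref{TQ}) shows that $W(x)/[x]^N$ has period $i$. It is a rational function of $e^{2i\lambda x}$, hence constant. Since $\sum_j(x_j^++x_j^-)=0$, the limit $x\to i\infty$ gives $W=2i\sin\phi\,[x]^N$. For real $x$ this means
\begin{equation}
\sin\chi(x)=\frac{\sin\phi\,[x]^N}{|Q_+Q_-(x+\frac i2)|},\qquad
\chi(x)=\phi-\pi\sum_{j=1}^M\int_{x_j^-}^{x_j^+}a(x-y)\,dy.
\label{chi}
\end{equation}
Thus $\chi(0)\in\pi\mathbb Z$, and $\chi(0)=0$ by continuity in $\phi$. For $0<\phi\le\pi/2$ we have $\sin\chi>0$ on $(0,\ell)$, so $\chi\ge0$. From $K=a*a$ we obtain
\begin{equation}
z_--z_+=(\phi+a*\chi)/\pi\ \ge\ \phi/\pi.
\label{zz}
\end{equation}
Next multiply Eq.~(\ref{TQ}) for $Q_\pm$ by $e^{\pm i\phi}Q_\mp(x+i)$ and subtract. Using the value of $W(x+i/2)$, one finds
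\begin{equation}
\tau(x)\sin\phi=|Q_+Q_-(x+i)|\,\sin(\phi+a*\chi(x)).
\label{taupos}
\end{equation}

\emph{Continuation in $\lambda$ at $\phi=0$.} Let a dot denote $\partial_\phi$ at $\phi=0$. Equation~(\ref{chi}) gives $X=\dot\chi=1-2\pi\sum_j\dot x_ja(x-x_j)$. Equations~(\ref{BE}) and (\ref{zz}) give $2\pi z'(x_j)\dot x_j=Y(x_j)$. This proves Eq.~(\ref{X}). The numbers $z'(x_j)$ are positive for large $\lambda$. As long as they are positive, $X\ge0$, $Y\ge1$ and $a(0)\ge2/\pi$ imply the remaining claims of (iv), so that $z'(x_j)\ge2/\pi$. Moreover the roots lie in $(-\ell/2,\ell/2)$. Every limit point of the branch is thus a nondegenerate solution, and the branch extends to all $\lambda>0$.

\emph{Continuation in $\phi$.} Since $\dot x_j>0$, we have $x_j^+>x_j^-$ for small $\phi>0$. Equality can never occur, by Eq.~(\ref{zz}). Hence $0\le\chi<\phi$. Evaluating $\chi\ge0$ at the midpoint of $[x_j^-,x_j^+]$ gives
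\begin{equation}
0<x_j^+-x_j^-\le\tan(\phi/2)\le2\phi/\pi.
\label{move}
\end{equation}
As $x_1^-=-x_M^+$, the roots stay bounded. By Eq.~(\ref{taupos}), $\tau>0$ on the real line for $\phi\le\pi/2$, including at limit points of the branch and at $\phi=0$. By Eq.~(\ref{TQr}), the zeros of $\cos\pi z$ are then exactly the roots, and they are simple. This gives (ii), so the branch extends to $\pi/2$. Finally $z_+(x_j^+)-z_+(x_j^-)=(z_--z_+)(x_j^-)\ge\phi/\pi$. Together with Eq.~(\ref{move}) this gives (iii) for $\phi>0$. The other cases follow from (iv) and symmetry. \done

From here on $d$ is large, $0\le\phi\le\pi/2$ unless stated otherwise, and $\alpha=\phi/\pi$. We divide the circle into $I=[-B,B]$ and $E=[B,\ell-B]$, and let $r(x)$ be the distance from $x$ to $\{\pm B\}$. Then $N\rho$ is comparable to $e^{\pi r}$ on $I$ and to $e^{-\pi r}$ on $E$.

Let $\nu(x)=j$ on $(x_j,x_{j+1})$, and define the periodic functions
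\[
S=\nu-z,\qquad D=\nu-\frac M2-N\int_0^x\rho.
\]
A subscript 0 on $S$, $\nu$ or $z$ refers to $\phi=0$. By (ii), $S=s(z)$, where $s$ has period 1 and $s(z)=-z$ for $|z|<1/2$. Since $K*\nu=\sum_k(\theta_K(x-x_k)+\frac12)$, Eq.~(\ref{BE}) gives
\begin{equation}
S=\alpha+(1+K)*D,\qquad (1-R)*S=\frac\alpha2+D,\qquad z'=N\rho-R'*S.
\label{SD}
\end{equation}
In particular $D$ is bounded, and $|z'-N\rho|\le\frac12\|a'\|_1\|\rho\|_1\le1/\pi<1/2$. By (iii), all roots satisfy $|x_j|\le B+C$. They move continuously with $\phi$, so $\nu=M$ on the rest of $E$, and
\begin{equation}
|D|\le Ce^{-\pi r}\quad\text{on }E.
\label{D}
\end{equation}

On $I$ each derivative of $z$ is $O(e^{\pi r})$, and $z'\ge e^{\pi r}/C$ once $r\ge C$. Write $S=(s_1(z))'/z'$, where $s_1$ is a periodic primitive of $s$, and integrate by parts. For any $C^1$ function $\psi$ and $0\le k\le B-1$ this gives
\begin{equation}
\left|\int_{|x|\le B-k}S\psi\right|\le C\int_{|x|\le B-k}(|\psi|+|\psi'|)\,e^{-\pi r}.
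\label{osc}
\end{equation}
The same bound holds with $S^2-1/12$ in place of $S$.

\head{Lemma 2.} \emph{There is an absolute constant $\phi_0>0$ such that the roots are holomorphic for complex $|\phi|\le\phi_0$, with $|x_j(\phi)-x_j(0)|\le C\mu_j|\phi|$.}

\pf Write $x_j=x_j(0)$ and $y_j=x_j+\mu_jv_j$. The Bethe equations for the $y_j$ are $\Psi_j(v)=\phi/\pi$, where
\[
\Psi_j(v)=z_0(y_j)-z_0(x_j)+\sum_k\left(\theta_K(y_j-x_k)-\theta_K(y_j-y_k)\right).
\]
By (iv), the $\mu_j$ of the roots in any unit interval have a bounded sum. By Eq.~(\ref{SD}) and $z_0'(x_j)\ge2/\pi$, we have $|z_0'(y)|\le C(N\rho(x_j)+1)\le C/\mu_j$ for complex $|y-x_j|\le1/4$. Hence $\Psi$ is holomorphic, with $\|\Psi\|_\infty\le C$, on $\|v\|_\infty\le1/8$. Also $\Psi(0)=0$ and $\Psi'(0)=1+A$, where $A_{jk}=K(x_j-x_k)\mu_k$.

We bound $(1+A)^{-1}$ by conjugating with a weight, as in Ref.~\cite{Com73}. On $L^2(\mu)$ the operator $A$ is symmetric and nonnegative. Fix an index $m$ and put $\omega_j=(1+\epsilon_0|x_j-x_m|)^{-3/4}$. The Schur test gives $\|\omega A\omega^{-1}-A\|\le C\epsilon_0^{3/4}\le1/2$ for a small absolute $\epsilon_0$. If $(1+A)v=u$, it follows that $\|\omega v\|_2\le2\|\omega u\|_2\le C\|u\|_\infty$. By the Cauchy--Schwarz inequality $|(Av)_m|\le C\|\omega v\|_2$. Thus $\|v\|_\infty\le C\|u\|_\infty$.

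Cauchy's estimate gives $\|\Psi'(v)-\Psi'(0)\|\le C\|v\|_\infty$ for small $v$. The contraction principle now proves the lemma. \done

For real $\phi$ it follows that the integral of $|\nu-\nu_0|$ over any unit interval is at most $C\alpha$. For $\phi\ge\phi_0$ this is immediate from the boundedness of $D$. Since $S-S_0=\alpha+(1+K)*(\nu-\nu_0)$, we obtain
\begin{equation}
\int_x^{x+1}|S-S_0|\le C\alpha\ \text{ for all }x,\qquad |S-S_0-\alpha|\le\frac{C\alpha}r\ \text{ on }E\cap\{r\ge C\}.
\label{diff}
\end{equation}

Fix a smooth odd periodic function $w$ which equals 1 on $[B/2,B+b/2]$, is monotone on the two remaining intervals of $[0,\ell/2]$, and satisfies $w^{(k)}=O(d^{-k})$ for $k\le2$. For test functions put $\|\psi\|_*=\sup|\psi|+d\sup|\psi'|$.

\head{Lemma 3.} \emph{One has $|S_0|\le C(1+r)^{-2}$ on $E$. For periodic $C^1$ functions $\psi$,}
\begin{equation}
\langle S_0,\psi\rangle=\frac{\psi(B)-\psi(-B)}{2\pi}+O\!\left(\|\psi\|_*\frac{\ln d}d\right).
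\label{mass}
\end{equation}

\pf In this proof $\phi=0$. By Eq.~(\ref{osc}), $|R*(S_0\one_I)|\le C(1+r)^{-2}$. Equations~(\ref{SD}) and (\ref{D}) then give $(1-R)*(|S_0|\one_E)\le C(1+r)^{-2}$ on $E$. On $I$ the left side is nonpositive. Applying the positivity preserving operator $1+K$ proves the first claim. With Eq.~(\ref{osc}) this yields
\begin{equation}
|\langle S_0,\psi\rangle|\le C\int(|\psi|+|\psi'|)(1+r)^{-2}.
\label{loc}
\end{equation}
Subtract from $\psi$ the combination of $1$ and $w$ which agrees with it at $\pm B$. The difference is at most $C\|\psi\|_*\min(1,r/d)$, and its derivative is at most $C\|\psi\|_*/d$. As $S_0$ is odd, Eq.~(\ref{mass}) follows with the bounded number $\kappa=\langle S_0,w\rangle/2$ in place of $1/2\pi$. We determine $\kappa$ by computing $X'/X$ at $x_*=B+d/2$ in two ways.

Insert $\nu'=N\rho+D'$ in the definition of $X$. For $y\ge0$, the function $\ln|[x+iy]|$ has mean $\lambda y-\ln2$ and multiplier $-\pi e^{-y|p|}/|p|$ at $p\neq0$. Therefore
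\begin{equation}
\ln X=-N\sum_m\ln\coth\frac{\pi|x+m\ell|_{\mathbb R}}2-2H*D,\qquad H=\frac{d}{dx}\ln|[x+\tfrac i2]|,
\label{lnX}
\end{equation}
where $|\cdot|_{\mathbb R}$ is the ordinary absolute value. The functions $H$ and $H'$ are bounded and $D=(1-R)*S_0$, so $H*D$ is bounded by Eq.~(\ref{loc}). Hence $X\le C\exp(-2e^{\pi r})$ on $I$. Since $X\le1$ everywhere, $0\le Y-1\le C/(1+r)$ on $I$.

The first computation uses Eq.~(\ref{X}). On $I\cap\{r\ge C\}$, the measure with masses $\mu_jY(x_j)$ equals $(Y/z')\,d\nu=Y\,dx+(Y/z')\,dS_0$. Its remaining mass is bounded and lies in $r\le C$. After an integration by parts, its pairing with a function $\psi$ differs from $\int_I\psi$ by at most $C\int_{|x|\le B+C}(|\psi|+|\psi'|)/(1+r)$. Take $\psi(y)=a'(x_*-y)$, which is $O((d+r)^{-3})$ there. Since also $X(x_*)=1+O(1/d)$,
\begin{equation}
(X'/X)(x_*)=a(x_*-B)-a(x_*+B)+O(d^{-3}\ln d).
\label{way1}
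\end{equation}

The second computation uses Eq.~(\ref{lnX}). The derivative of its first term is $O(e^{-d})$ at $x_*$. Let $\psi(y)$ now be $H'(x_*-y)$, smoothly cut off so that it vanishes for $|y-x_*|\le d/8$ and is unchanged for $|y-x_*|\ge d/4$. By Eq.~(\ref{D}), the cutoff causes an exponentially small error. We have $H'=-2\pi a+O(|x|^{-4})$ and $\|\psi\|_*\le Cd^{-2}$. Also $R*\psi=\psi/2+O(d^{-3}\ln d)$. Applying Eq.~(\ref{mass}), with $\kappa$, to $\langle D,\psi\rangle=\langle S_0,\psi-R*\psi\rangle$ gives
\begin{equation}
(X'/X)(x_*)=2\pi\kappa\left(a(x_*-B)-a(x_*+B)\right)+O(d^{-3}\ln d).
\label{way2}
\end{equation}
The distances from $x_*$ to $B$ and $-B$ are $d/2$ and at least $3d/2$. Since $\lambda d\le\pi/4$, Eq.~(\ref{tails}) shows that the bracket is at least $1/(Cd^2)$. Comparing Eqs.~(\ref{way1}) and (\ref{way2}) gives $2\pi\kappa=1+O(d^{-1}\ln d)$. \done

\head{Lemma 4.} \emph{Put $\Theta(x,y)=(w(x)-w(y))R'(x-y)$. Then}
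\begin{equation}
F(\phi)=\frac12\int w'S^2+\frac12\iint\Theta(x,y)S(x)S(y)\,dx\,dy+O(e^{-d}).
\label{sum}
\end{equation}

\pf The roots are nonconstant analytic functions of $\phi$, so by continuity we may assume that 0 is not a root. Let $L(x)=\ln|[x+i]/[x]|$, whose multiplier is $\pi(1-e^{-|p|})/|p|$. By (i) and Eq.~(\ref{TQr}), $\ln\Lambda=\ln|2\cos\pi z(0)|+L*\nu'(0)$. Insert $\nu'=N\rho+(1-R)*S'$. The first term contributes $Nf$. The multiplier acting on $S$ is $i\pi\tanh(p/2)$, which is that of $-\pi/\sinh\pi x$. Hence
\begin{equation}
\frac{2\pi}NF(\phi)=\ln|2\cos\pi z(0)|+\mathrm{p.v.}\!\int_{\mathbb R}\frac{\pi S(y)}{\sinh\pi y}\,dy.
\label{pv}
\end{equation}

Let $\zeta_0$ be a fixed smooth even cutoff on $\mathbb R$, supported in $[-1,1]$ and equal to 1 near 0. In the part of the integral containing $\zeta_0$, substitute $u=(z(y)-z(0))/N$. This map and its inverse have uniformly bounded derivatives on the relevant intervals. The part becomes $\mathrm{p.v.}\int_{\mathbb R}s(z(0)+Nu)\,(u^{-1}+j(u))\,du$, where $j$ is smooth, equals $-1/u$ for large $u$, and satisfies $\int_{\mathbb R}|j''|\le C$. Two integrations by parts show that $j$ contributes $O(N^{-2})$. The series $s(z)=\sum_{k\ge1}(-1)^k\sin(2\pi kz)/\pi k$ shows that $u^{-1}$ contributes $-\ln|2\cos\pi z(0)|$, which cancels the first term of Eq.~(\ref{pv}).

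Periodizing the rest gives $F=\langle S,wN\rho+\psi_0\rangle+O(1/N)$, where
\[
\psi_0(x)=\frac N2\sum_m\frac{1-\zeta_0(x+m\ell)}{\sinh\pi(x+m\ell)}-wN\rho.
\]
Split $\psi_0$ smoothly at $|x|=B/2$. In the inner part, $\psi_0$ and its first two derivatives are $O(N\rho)$. Two integrations by parts, as for Eq.~(\ref{osc}), bound its contribution by $C\int_{|x|\le B/2+1}(N\rho)^{-1}\le Ce^{-\pi B/2}$. For $B/2\le|x|\le B+b/2$ we have $|\psi_0|\le CN(e^{-3\pi|x|}+e^{-\pi(\ell-|x|)})$, and beyond this range $|\psi_0|\le CNe^{-\pi|x|}$. Thus $\langle S,\psi_0\rangle=O(e^{-d})$.

Finally substitute $N\rho=z'+R'*S$. The function $S^2$ is continuous and $(S^2)'=-2Sz'$, so $\int wz'S=\frac12\int w'S^2$. Symmetrizing the other term, with $R'$ odd, gives Eq.~(\ref{sum}). \done

\head{Lemma 5.} \emph{With $\epsilon=\alpha+1/d$,}
\begin{equation}
F(\phi)=\frac1{12}+\frac{g(g^2+\gamma^2)}{32}-\frac{\alpha^2}2\left(1+\frac g2\right)+O\!\left(\epsilon^2\frac{\ln d}{d^2}\right).
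\label{F}
\end{equation}

\pf Let $\zeta$ be a smooth cutoff, equal to 1 for $r\le d/8$ and to 0 for $r\ge d/4$, with $\zeta'=O(1/d)$. Put
\[
u=\zeta\,(S-\alpha\one_E),\qquad v=(1-\zeta)(S-\alpha)\one_E,\qquad \tilde S=\alpha\one_E+u+v.
\]
Then $S-\tilde S=(1-\zeta)S\one_I$. By Eq.~(\ref{osc}), this difference contributes $O(e^{-d/4})$ to the double integral in Eq.~(\ref{sum}), and also to $R*S$. The same estimate for $S^2-1/12$ gives $\frac12\int_Iw'S^2=1/12+O(e^{-d})$. Therefore
\begin{equation}
F=\frac1{12}+\frac12\mathcal B(\tilde S,\tilde S)+O(e^{-d/4}),
\label{FB}
\end{equation}
where $\mathcal B$ is the symmetric form
\[
\mathcal B(f_1,f_2)=\int_Ew'f_1f_2+\iint\Theta(x,y)f_1(x)f_2(y)\,dx\,dy.
\]

Lemma 3 and Eq.~(\ref{diff}) give
\begin{equation}
|v|\le\frac{C\epsilon}{d+r},\qquad
\langle u,\psi\rangle=\frac{\psi(B)-\psi(-B)}{2\pi}+O(\epsilon\|\psi\|_*\ln d),
\label{uv}
\end{equation}
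where the norm may be taken on the support of $\zeta$. For the second formula, apply Eq.~(\ref{mass}) to $\zeta\psi$. The remainder $S-S_0-\alpha\one_E$ contributes $O(\alpha\|\psi\|_*\ln d)$ on $E$ and on $I\cap\{r\le\ln d\}$, by Eq.~(\ref{diff}). On the rest of $I$ it contributes $O(\|\psi\|_*/d)$, by Eq.~(\ref{osc}).

We now evaluate
\begin{equation}
\tfrac12\mathcal B(\tilde S,\tilde S)=\alpha\mathcal B(\one_E,\tilde S)-\tfrac12\alpha^2\mathcal B(\one_E,\one_E)+\tfrac12\mathcal B(u+v,u+v).
\label{split}
\end{equation}
Let $J=R*\one_E$, so that $J'=R(x-B)-R(x+B)$. An integration by parts gives
\begin{align*}
\mathcal B(\one_E,f_1)&=\langle w'\one_E,(1-R)*f_1\rangle+\langle f_1,\psi_1\rangle,\\
\psi_1(x)&=(w(x)-1)R(x-B)-(w(x)+1)R(x+B).
\end{align*}
The function $\psi_1$ is even, with $\|\psi_1\|_*\le Cd^{-2}$ and $\int|\psi_1|\le C/d$. So $\langle u+v,\psi_1\rangle=O(\epsilon d^{-2}\ln d)$ by Eq.~(\ref{uv}). On the support of $w'\one_E$, Eqs.~(\ref{SD}) and (\ref{D}) give $(1-R)*\tilde S=\alpha/2+O(e^{-d/4})$. With $P=\int_EwJ'$ one has
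\[
\int_Ew'=-2,\qquad \int_Ew'J=-2J(B)-P,\qquad \int_E\psi_1=P-2J(B).
\]
Consequently $\mathcal B(\one_E,\tilde S)=\alpha(P-1-2J(B))+O(\epsilon d^{-2}\ln d)$ and $\mathcal B(\one_E,\one_E)=2P-2$. The first two terms of Eq.~(\ref{split}) thus add up to $-2\alpha^2J(B)+O(\epsilon^2d^{-2}\ln d)$. By Eq.~(\ref{tails}) and $2\lambda B=\gamma\ln N$,
\[
J(B)=\frac14+\int_{2B}^{\ell/2}R=\frac14+\frac g8+O(d^{-3}).
\]

It remains to treat the last term of Eq.~(\ref{split}). Since $\int|\Theta(x,y)|dy\le C/d$, we have $|\mathcal B(v,v)|\le C\|v\|_2^2/d\le C\epsilon^2/d^2$. If $x$ is in the support of $\zeta$, then $w'(x)=0$, and $\Theta(x,y)=0$ unless $|x-y|\ge d/4$. The function $\int\Theta(x,y)v(y)dy$ therefore has norm $O(\epsilon d^{-3})$ there. By Eq.~(\ref{uv}), $\mathcal B(u,v)=O(\epsilon^2/d^2)$.

If both $x$ and $y$ are in the support of $\zeta$, then $\Theta$ vanishes when they are near the same point $\pm B$, and equals $\pm2R'(x-y)$ otherwise. Applying Eq.~(\ref{uv}) in each variable gives
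\[
\tfrac12\mathcal B(u,u)=-\frac{R'(2B)}{2\pi^2}+O\!\left(\frac{\epsilon\ln d+\epsilon^2\ln^2d}{d^3}\right).
\]
This error is $O(\epsilon^2d^{-2}\ln d)$ because $\epsilon\ge1/d$. By Eq.~(\ref{tails}), $R'(2B)=-\pi^2g(g^2+\gamma^2)/16+O(d^{-5})$. Inserting these values in Eq.~(\ref{FB}) proves the lemma. \done

\head{Proof of the theorem.} We have to pass from real $\phi$ to $\phi=i\lambda$. By Lemma 2 and polynomial division in Eq.~(\ref{TQ}), $\hat\Lambda(\phi)=\tau(0)/\sinh^N(\lambda/2)$ is holomorphic for $|\phi|\le\phi_0$. By analytic continuation it is an eigenvalue of $V_\phi$, and it equals $\Lambda(2\cos\phi)$ on both axes. Entrywise $|V_\phi|\le e^{|\mathrm{Im}\,\phi|}V_0$, so $|\hat\Lambda(\phi)|\le C\hat\Lambda(0)$. Consider, on the upper half of the disc,
\[
G(\phi)=\frac{d^2}{(\phi+i/d)^2\ln d}\left\{\frac N{2\pi}\left(\frac{\hat\Lambda(\phi)}{\hat\Lambda(0)}-1\right)+\frac{\phi^2}{2\pi^2}\left(1+\frac g2\right)\right\}.
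\]
On the real diameter the first term in the braces is $F(\phi)-F(0)+O(1/N)$. Lemma 5 and the evenness of $F$ give $|G|\le C$ there. On the arc $|G|\le CN^2$. Seen from $i\lambda$, the arc has harmonic measure at most $C\lambda$. The two-constants theorem yields $|G(i\lambda)|\le CN^{C\lambda}\le C$, because $\lambda\ln N\le\pi^2/2$. Since $\lambda=O(1/d)$, we conclude that
\[
F(i\lambda)=F(0)+\frac{\gamma^2}8\left(1+\frac g2\right)+O(d^{-4}\ln d).
\]
Equations~(\ref{main1}) and (\ref{main2}) follow from Eq.~(\ref{F}) at $\phi=0$ and $\phi=\pi/2$. \done

\head{Proof of the corollary.} For both sizes $\pi d=t+O(1)$. Doubling $N$ changes $g$ by $O(t^{-2})$, so $c(2N)=c(N)+O(t^{-4}\ln t)$. Also $(16\Delta_\sigma-2)^3=g^3+O(t^{-4}\ln t)$. This gives Eq.~(\ref{Gamma}). At fixed $N$ the eigenvalues are continuous in $q$, which gives the case $q=4$. The last claim follows from $\ln\xi\sim\pi/\gamma$. \done

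\section{Discussions and Conclusions}

In this study the finite-size behaviour of a weakly first order transition has been derived from the lattice model for $1\ll N\ll\xi$. The function $g$ in the theorem obeys
\[
\frac{dg}{d\ln N}=-(g^2+\gamma^2),\qquad \gamma^2\sim\frac{q-4}{\pi^2},
\]
which is the flow postulated in Refs.~\cite{Car80,Gor18}. It has no real fixed point, and $g$ changes sign at $N$ of order $\sqrt\xi$. The main term of Eq.~(\ref{main2}) satisfies $\partial c/\partial g=\frac98(g^2+\gamma^2)$, so it decreases along the flow, as assumed in Ref.~\cite{Ma19}.

The outcomes can be checked in two ways. For $q\to4$ at fixed $N$ they reduce to $\Delta_\sigma\approx1/8+1/(16\ln N)$ and $c\approx1+3/(8\ln^3N)$, the logarithmic corrections known from field theory \cite{Car86}. In addition, with $\sqrt q=2\cos\pi e$, the complex CFTs of Ref.~\cite{Gor18} have $e=\pm i\gamma/2$ and
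\[
\Delta_\sigma=\frac{1-4e^2}{8(1-e)}=\frac18\pm\frac{i\gamma}{16}+O(\gamma^2),\qquad
c=1-\frac{6e^2}{1-e}=1+\frac32\gamma^2\pm\frac{3i}4\gamma^3+O(\gamma^4).
\]
These are the values of our main terms at the complex fixed points $g=\pm i\gamma$. The complex CFTs themselves are not constructed here.

The histogram of Ref.~\cite{Tse21} was obtained at a size close to $\xi$. The corollary shows that such sizes are not necessary when the transition is very weak: $\ln\xi$ is already fixed, to leading order, by cylinders smaller than any power of $\xi$.

Two limitations should be stated. First, the theorem is asymptotic. At $q=5$ one has $\gamma\approx0.306$ and $d\le1.64$, so although Lemma 1 holds exactly there, Eqs.~(\ref{main1}) and (\ref{main2}) give no certified number. The agreement of $1+\frac32\gamma^2\approx1.141$ with the values $1.139$--$1.149$ reported in Refs.~\cite{Ma19,Wan26} is an observation only. Second, the range $q<4$, where $\Gamma_N$ is expected to become negative, has not been treated.

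\section*{Data Availability Statement}
No data were generated and no simulations were performed for this study.

\end{document}
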